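# A single-exponential algorithm for finding arbitrarily close to optimal weighted junction trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a graph with $n$ vertices and treewidth $k-1$, in which every vertex has a state space of arbitrary size. For every $0<\varepsilon\le 1$ we find, in time $(2^k n)^{O(1/\varepsilon)}$, a junction tree in which the logarithm of the largest clique state space is at most $1+\varepsilon$ times the optimum. The constant factor in the $O(c^kn^a)$ result of Becker and Geiger can therefore be any number greater than 1. It cannot be 1 unless P = NP: we prove that the exact problem is strongly NP-complete on graphs of treewidth at most three. The algorithm also applies to dense graphs of small boolean-width.

## 1 Introduction

The cost of exact inference in a Bayesian network is governed by the largest table in the junction tree that is used. Give each vertex a weight equal to the logarithm of its number of states. The best junction tree is then one whose heaviest clique is as light as possible, and the weight of that clique is the *weighted treewidth* $\mathrm{wtw}(G)$. We write $k$ for the corresponding number when all weights are 1. Thus $k$ is the treewidth plus one, which is called the cliquewidth in [BG96].

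Becker and Geiger [BG96] approximate $k$ within a factor of $3\frac23$ in time $2^{O(k)}n^{O(1)}$, and they extend the method to weights. Their final result, Theorem 5 of [BG96], states that $\mathrm{wtw}(G)$ can be approximated within some constant factor in time $O(c^kn^a)$, for constants $a$ and $c$. The exponent here is the unweighted parameter $k$, however large the state spaces are. They ask for a better factor, and for an algorithm that finds the weighted optimum in time $O(2^kn)$.

The unweighted problem has advanced considerably since then. Korhonen [Ko21] obtains a factor of 2 in time $2^{O(k)}n$. Korhonen and Lokshtanov [KL23] obtain a factor of $1+\varepsilon$ in time $k^{O(k/\varepsilon)}n^4$, and the optimum in time $2^{O(k^2)}n^4$. Bonnet [Bo26] shows that no constant factor is attainable in polynomial time unless P = NP.

These algorithms handle integer weights if each vertex is replaced by a clique, but their running time then becomes exponential in $\mathrm{wtw}(G)$, which no function of $k$ bounds. For graphs that exclude a fixed minor, Marx, Pilipczuk and Węgrzycki [MPW26] find a decomposition of weight at most $10^{21}\,\mathrm{wtw}(G)+d\,w_{\max}$. Here $d$ depends on the minor and $w_{\max}$ is the largest vertex weight.

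The difficulty with weights is that a good junction tree may need cliques with far more than $k$ vertices. Take a complete bipartite graph with $p$ vertices of weight $t$ on one side and $t\ge p$ vertices of weight 1 on the other. Then $k=p+1$ and $\mathrm{wtw}(G)\le 2t$. Every triangulation turns one of the sides into a clique, so it has a clique of weight $pt$ or a clique with $t$ vertices. Size and weight therefore cannot both be kept within constant factors of their optima, as the outline given for Theorem 5 in [BG96] proposes. We do not use that theorem, and its statement follows from ours.

We determine which factors are attainable in time $O(c^kn^a)$.

* **Every factor above 1 is attainable.** A deterministic algorithm achieves the factor $1+\varepsilon$, for arbitrary positive weights, in time $(2^kn)^{O(1/\varepsilon)}$ (Theorem 10). For $k=O(\log n)$ this is a polynomial time approximation scheme.
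* **The factor 1 is not attainable unless P = NP.** This holds already for $k\le4$ and polynomially bounded integer weights (Theorem 11).

In the first result, $2^k$ can be replaced by the number of distinct neighborhoods across the cuts of a given decomposition (Theorem 9). That number can be constant in graphs of unbounded treewidth.

The main idea is to round separators. A light separator may have many vertices, but a few cuts divide it into light pieces. Each piece can be replaced by a cheapest piece with the same interface, and only few separators arise in this way. Replacing the pieces one at a time costs only the weight of one or two pieces. This cost does not accumulate over the junction tree.

Several tools come from earlier work. Decompositions whose large bags are leaves, and their modification along disjoint paths, are taken from Mazoit's proof [Ma13] of the duality theorem of Seymour and Thomas [ST93]; see also [BD02] and the pulling lemma of [KL23]. Improving a decomposition around a single set $W$, cut into $O(1/\varepsilon)$ pieces, follows [Ko21, KL23]. The marking of separators is in the spirit of [ACP87]. Dynamic programming over neighborhoods across a cut is due to Bui-Xuan, Telle and Vatshelle [BTV11].

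Section 2 fixes the terminology. Section 3 presents the algorithm for unweighted graphs and proves its guarantee, and Section 4 bounds its running time. Section 5 introduces the weights. Section 6 proves the hardness result, and Section 7 discusses what remains open.

## 2 Junction Trees and Layouts

For a vertex set $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. Two sets are *apart* if they are disjoint and no edge joins them. A *separation* is a partition $(L,S,R)$ of the vertices into possibly empty sets, with $L$ and $R$ apart. Its *order* is $|S|$.

**Definition** A *tree decomposition* of a graph is a tree whose nodes carry vertex sets, called *bags*, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree.

Turning every bag into a clique gives a triangulation whose maximal cliques are bags. Conversely, a junction tree of a triangulation is a tree decomposition. Hence $\mathrm{wtw}(G)$ is the least possible weight of a heaviest bag, and it suffices to construct tree decompositions.

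We use three standard facts. Every clique lies in a bag. The bags that meet a connected set form a subtree. For every tree edge, the intersection of its two bags separates the vertices that occur on its two sides.

**Definition** A *layout* of a graph is a rooted tree whose leaves are the vertices of the graph and whose internal nodes have two children. Let $V_x$ be the set of leaves at or below a node $x$. The *trace* at $x$ of a set $U\subseteq V_x$ is $N(U)\setminus V_x$. For $q\ge2$, a *$q$-layout* is a layout with at most $q$ distinct traces at each node.

The logarithm of the largest number of traces, minimized over layouts, is the boolean-width [BTV11]. Lemma 8 will show that $q=2^{O(k)}$ can always be achieved. Layouts suit the weighted problem because replacing vertices by cliques does not increase $q$.

## 3 The Triangulation Algorithm

In this section and the next, $H=(V,E)$ is an unweighted graph with $\nu$ vertices, given with a $q$-layout. We fix integers $1\le h\le m$ and put $M=m+2h$. A bag is *small* if it has at most $M$ vertices, and *large* otherwise. If $H$ has a tree decomposition with bags of size at most $m$, the algorithm finds one in which all bags are small.

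**Definition** Let $Q,U\subseteq V$. A *$Q$-decomposition for $U$* is a rooted tree decomposition of $H[N[U]]$ such that

1. the root bag is small and contains $N(U)$;
2. every bag that has a child is small;
3. every vertex of $Q\cap N[U]$ lies in a small bag.

A *certificate* for $U$ is a set $U^*\supseteq U$ together with a $Q$-decomposition for $U^*$.

The set $Q$ will be clear from the context. A certificate for a set is also a certificate for each of its subsets. Merging a node into its parent, when the parent's bag contains its bag, preserves the three conditions. We always perform these merges, so every certificate has at most $\nu+1$ nodes.

**Definition** A *pattern* $\Pi=(\mathcal P,\hat L,\hat R)$ consists of a partition $\mathcal P$ of $V$ into *parts* and two possibly overlapping sets $\hat L,\hat R\subseteq V$, such that every edge from $\hat L$ to $\hat R$ has both ends in one part. A separation $(L,S,R)$ *obeys* $\Pi$ if $L\subseteq\hat L$ and $R\subseteq\hat R$.

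Every pattern is obeyed by $(\emptyset,V,\emptyset)$. For each pattern $\Pi$ we fix a separation $(L_\Pi,S_\Pi,R_\Pi)$ of minimum order among those that obey it. Given a set $W$, we call $\Pi$ *fine* if $|S_\Pi\cap P|\le h$ and $|W\cap P|\le h$ for every part $P$.

**Definition** Patterns $\Pi_1,\Pi_2$ *yield* a pattern $\Pi_0$ if there is a partition $(X,A_0,A_1,A_2)$ of $V$, with $|X|\le m$ and $A_0,A_1,A_2$ pairwise apart, such that

$$(A_1,X,A_0\cup A_2)\text{ obeys }\Pi_1,\qquad (A_2,X,A_0\cup A_1)\text{ obeys }\Pi_2,\qquad (A_1\cup A_2,X,A_0)\text{ obeys }\Pi_0 .$$

The algorithm uses the following list of patterns. For a layout node $x$ and a trace $Z$ at $x$, put

$$A_x(Z)=\{u\in V_x: N(u)\setminus V_x\subseteq Z\},\qquad B_x(Z)=V\setminus(V_x\cup Z).$$

These two sets are apart. Choose a set $Y$ of at most $10m/h$ layout nodes, and two traces $Z_x,Z'_x$ at each $x\in Y$. Put two vertices in the same part if they belong to the same sets $V_x$, $x\in Y$, and let

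$$\hat L=\bigcap_{x\in Y}\bigl(A_x(Z_x)\cup B_x(Z'_x)\bigr),\qquad \hat R=\bigcap_{x\in Y}\bigl(A_x(Z'_x)\cup B_x(Z_x)\bigr),$$

where an empty intersection is $V$. For $x\in Y$, no edge from $\hat L$ to $\hat R$ has exactly one end in $V_x$. Hence this is a pattern. The patterns obtained from all such choices are called *listed*.

The algorithm appears in Figure 1. We call one pass through its outer loop a *round*.

> **ALGORITHM Refine$(H,m,h)$**
>
> **Input:** A graph $H$ with a $q$-layout, and integers $1\le h\le m$.
>
> **Output:** A tree decomposition of $H$ with bags of size at most $m+2h$, or Failure.
>
> Let $\mathcal D$ consist of an empty root bag and a child bag $V$.
>
> **While** $\mathcal D$ has a large bag $B$:
>
> 1. Let $B_0$ be the parent bag of $B$, and choose $v\in B\setminus B_0$.
> 2. Let $W=(B\cap B_0)\cup\{v\}$. Let $Q$ consist of $v$ and all vertices in small bags of $\mathcal D$.
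> 3. Consider only the listed patterns that are fine for $W$. Mark exactly those with $\hat R=V$.
> 4. As long as two marked patterns, possibly equal, yield an unmarked one, mark it.
> 5. If no marked pattern has $\hat L=V$, **return** Failure.
> 6. Replace $\mathcal D$ by the $Q$-decomposition for $V$ constructed in the proof of Theorem 6.
>
> **Return** $\mathcal D$.

*Figure 1: The algorithm Refine.*

The first two lemmas concern patterns. The following three show how to build certificates.

**Lemma 1** *Let two separations obey a pattern $\Pi$. Using one of them on some of the parts, and the other on the remaining parts, gives a separation that obeys $\Pi$. Consequently, if $(L,S,R)$ obeys $\Pi$, then $|S_\Pi\cap P|\le|S\cap P|$ for every part $P$.*

**Proof:** The mixed left side lies in $\hat L$, and the mixed right side lies in $\hat R$. An edge between them would lie within one part, where the mixture agrees with one of the given separations. So there is no such edge. If $|S\cap P|<|S_\Pi\cap P|$, then using $(L,S,R)$ on $P$ and $(L_\Pi,S_\Pi,R_\Pi)$ elsewhere contradicts the minimality of $|S_\Pi|$. $\square$

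**Lemma 2** *If $|W|\le M+1$, then every separation $(L,S,R)$ of order at most $m$ obeys a fine listed pattern.*

**Proof:** Place a token on each vertex of $S\cup W$. There are at most $2m+2h+1\le5m$ tokens. While more than $h$ tokens remain, choose a lowest layout node $x$ with more than $h$ tokens in $V_x$. It is not a leaf, since $h\ge1$. Add its two children to $Y$ and remove the tokens in $V_x$.

Each step removes more than $h$ tokens, so $|Y|\le10m/h$. Each added child had at most $h$ tokens below it when it was added. Group the tokens by the child under which they were removed, with one more group for the tokens never removed. Every group has at most $h$ tokens, and tokens of different groups are distinguished by some $V_y$, $y\in Y$. Thus every part contains at most $h$ vertices of $S\cup W$.

For $x\in Y$, let $Z_x$ and $Z'_x$ be the traces of $L\cap V_x$ and $R\cap V_x$. Then $L\cap V_x\subseteq A_x(Z_x)$. Also $L\setminus V_x\subseteq B_x(Z'_x)$, because $L$ and $R$ are apart. Hence $L\subseteq\hat L$, and likewise $R\subseteq\hat R$. The pattern is fine by Lemma 1. $\square$

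**Lemma 3** *Let $N(U)\subseteq X$ and $|X|\le M$. Given a certificate for each component of $H[U\setminus X]$, a certificate for $U$ can be computed in polynomial time.*

**Proof:** Consider a component $C$, with a $Q$-decomposition for $C^*\supseteq C$. Note that $N(C)\subseteq X$. Apply Menger's theorem to the sets $N(C)$ and $N(C^*)$ in the graph $F=H[N[C^*]\setminus C]$, allowing paths with a single vertex. There are two cases.

*Case 1: $F$ contains $|N(C)|$ disjoint paths from $N(C)$ to $N(C^*)$.* Let $P_u$ be the path that starts at $u\in N(C)$. Replace every bag $B$ of the decomposition for $C^*$ by

$$(B\cap C)\cup\{u\in N(C):P_u\text{ meets }B\}.$$

The new bag contains $B\cap N[C]$. It is no larger than $B$, since the paths are disjoint and avoid $C$. The bags that meet $P_u$ form a subtree, and this subtree includes the root. We have therefore obtained a $Q$-decomposition for $C$ itself.

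*Case 2: a set $Z\subseteq V(F)$ with $|Z|<|N(C)|$ meets all such paths.* Let $C'$ be the component of $H[N[C^*]]-Z$ that contains $C$. It contains no vertex of $N(C^*)$, since a path from $C$ to such a vertex would end in a path of $F-Z$ from $N(C)$ to $N(C^*)$. Hence $C'\subseteq C^*$ and $N(C')\subseteq Z$. Put

$$U'=U\cup C',\qquad X'=(X\setminus N[C'])\cup N(C').$$

Then $N(U')\subseteq X'$. Since $N(C)\subseteq X\cap N[C']$, we have $|X'|\le|X|-|N(C)|+|Z|<|X|$.

A component of $H[U'\setminus X']$ either lies in $C'$ or avoids $N[C']$. In the first case it lies in $C^*$. In the second it lies in a component of $H[U\setminus X]$. So each such component has a certificate. We start again with $(U',X')$, which suffices because $U\subseteq U'$.

After at most $M$ restarts, Case 1 holds for every component of the current pair $(U,X)$. Create a root with bag $X\cap N[U]$, and attach below it the $Q$-decompositions for all the components $C$. Each of their root bags contains $N(C)$, so the result is a tree decomposition of $H[N[U]]$. It satisfies the three conditions. $\square$

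In the next two lemmas, $W$ and $Q$ are the sets of one round. At the start of the round, $\mathcal D$ is a tree decomposition of $H$ whose large bags are leaves other than the root. This holds initially and is preserved by step 6. In particular, $B_0$ is small, the vertex $v$ exists, and $|W|\le M+1$.

**Lemma 4** *If $C$ is connected, $C\cap W=\emptyset$ and $|N(C)|\le M$, then a certificate for $C$ can be computed in polynomial time.*

**Proof:** The set $B\cap B_0$ separates $B\setminus B_0$ from $V\setminus B$. Hence $C\subseteq B\setminus W$ or $C\subseteq V\setminus B$.

In the first case, the vertices of $C$ differ from $v$ and occur only in the large bag $B$. So $C\cap Q=\emptyset$, and a root bag $N(C)$ with a child bag $N[C]$ is a $Q$-decomposition for $C$.

In the second case, put $C^*=V\setminus B$. Delete the leaf $B$ from $\mathcal D$, make $B_0$ the root, and intersect all bags with $N[C^*]$. We have $N(C^*)\subseteq B\cap B_0$ and $v\notin N[C^*]$, and all large bags are still leaves. This is a $Q$-decomposition for $C^*$. $\square$

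**Lemma 5** *Let $(L,S,R)$ have order at most $m$ and obey a fine pattern $\Pi$. From a certificate for either of $L$ and $L_\Pi$, a certificate for the other can be computed in polynomial time.*

**Proof:** Let $P_1,\dots,P_p$ be the parts. For $0\le j\le p$, let $(L_j,S_j,R_j)$ agree with $(L,S,R)$ on $P_1,\dots,P_j$ and with $(L_\Pi,S_\Pi,R_\Pi)$ elsewhere. By Lemma 1, this is a separation of order at most $m$. Since $L_0=L_\Pi$ and $L_p=L$, it suffices to pass from $L_i$ to $L_{i'}$ whenever $\{i,i'\}=\{j-1,j\}$. Put

$$X=S_j\cup(S_\Pi\cap P_j)\cup(W\cap P_j).$$

Then $|X|\le m+2h=M$ and $S_{j-1}\cup S_j\subseteq X$. In particular, $N(L_{i'})\subseteq X$.

A component $C$ of $H[L_{i'}\setminus X]$ avoids $S_i$, so it lies in $L_i$ or in $R_i$. If $C\subseteq L_i$, the certificate for $L_i$ serves for $C$. If $C\subseteq R_i$, then the two separations disagree on every vertex of $C$, so $C\subseteq P_j$. It follows that $C\cap W=\emptyset$. Since $N(C)\subseteq X$, Lemma 4 gives a certificate for $C$. Now Lemma 3 gives a certificate for $L_{i'}$. $\square$

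**Theorem 6** *Refine$(H,m,h)$ stops after at most $\nu$ rounds. If it does not fail, it returns a tree decomposition of $H$ with bags of size at most $m+2h$. It does not fail if $H$ has a tree decomposition with bags of size at most $m$.*

**Proof:** We first describe step 6. With every marked pattern $\Pi$ we store a certificate for $L_\Pi$.

A pattern marked in step 3 is obeyed by $(\emptyset,\emptyset,V)$. A single empty bag is a certificate for $\emptyset$, so Lemma 5 gives a certificate for $L_\Pi$.

Suppose that marked patterns $\Pi_1,\Pi_2$ yield $\Pi_0$ through $(X,A_0,A_1,A_2)$. Lemma 5 gives certificates for $A_1$ and $A_2$. Lemma 3, applied with $X$, gives one for $A_1\cup A_2$. Lemma 5 then gives one for $L_{\Pi_0}$.

Finally, a marked pattern with $\hat L=V$ is obeyed by $(V,\emptyset,\emptyset)$. Lemma 5 gives a certificate for $V$, which is the $Q$-decomposition required in step 6. The union of its small bags contains the previous union and also the new vertex $v$. Hence there are at most $\nu$ rounds. The second claim is the stopping condition.

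For the last claim, take a rooted tree decomposition with bags $X_t$ of size at most $m$. By copying bags and adding empty ones, we may assume that every internal node has two children and every leaf has an empty bag. Let $S_t$ be the intersection of $X_t$ with its parent's bag, with $S_t=\emptyset$ at the root. Let $L_t$ be the union of the bags at or below $t$, minus $S_t$. Let $R_t$ consist of the remaining vertices. In any round, Lemma 2 gives a fine listed pattern $\Pi_t$ obeyed by the separation $(L_t,S_t,R_t)$.

If $t$ is a leaf, then $R_t=V$, so $\Pi_t$ is marked in step 3. Suppose $t$ has children $t_1,t_2$. Then $(X_t,R_t,L_{t_1},L_{t_2})$ is a partition of $V$ whose last three sets are pairwise apart. Moreover,

$$R_t\cup L_{t_2}\subseteq R_{t_1},\qquad R_t\cup L_{t_1}\subseteq R_{t_2},\qquad L_{t_1}\cup L_{t_2}\subseteq L_t .$$

Thus $\Pi_{t_1},\Pi_{t_2}$ yield $\Pi_t$. By induction, every $\Pi_t$ is marked. At the root $L_t=V$, so step 5 does not fail. $\square$

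## 4 Implementation and Complexity

If a layout node $x$ has children $x_1,x_2$, its traces are the sets $(Z_1\cup Z_2)\setminus V_x$, where $Z_i$ is a trace at $x_i$. All traces can therefore be computed in time $(q\nu)^{O(1)}$. Two tasks remain: finding the separations $(L_\Pi,S_\Pi,R_\Pi)$, and testing whether two patterns yield a third. One procedure handles both.

**Lemma 7** *Given $\hat A_0,\hat A_1,\hat A_2\subseteq V$, pairwise apart sets $A_i\subseteq\hat A_i$ of maximum total size can be found in time $(q\nu)^{O(1)}$.*

**Proof:** Call a triple of pairwise apart sets $A_i\subseteq\hat A_i\cap V_x$ *feasible at $x$*. For each of the at most $q^3$ triples of traces at $x$, we store a largest feasible triple with those traces, if there is one. At a leaf there are at most four feasible triples. At a node with children $x_1,x_2$, form the at most $q^6$ componentwise unions of a triple stored at $x_1$ with one stored at $x_2$. For each triple of traces, keep a largest feasible union.

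To see that this is correct, take a feasible triple at $x$. Replace its restriction to $V_{x_1}$ by the stored triple with the same traces. Each of the three restricted sets keeps its neighbors outside $V_{x_1}$. So feasibility and the traces at $x$ are preserved, and the total size does not decrease. Doing the same at $x_2$ gives one of the unions considered. $\square$

To find $(L_\Pi,S_\Pi,R_\Pi)$, apply the lemma to $\hat L,\hat R,\emptyset$. To test whether $\Pi_1,\Pi_2$ yield $\Pi_0$, write $\hat L_i,\hat R_i$ for the sets of $\Pi_i$ and apply it to

$$\hat A_0=\hat R_0\cap\hat R_1\cap\hat R_2,\qquad \hat A_1=\hat L_0\cap\hat L_1\cap\hat R_2,\qquad \hat A_2=\hat L_0\cap\hat R_1\cap\hat L_2 .$$

The answer is positive exactly when at most $m$ vertices are left over.

There are at most $(2\nu q^2)^{10m/h}$ listed patterns. A round takes time polynomial in this number, in $q$ and in $\nu$. Hence **Refine runs in time $(q\nu)^{O(m/h)}$.** The exponent depends only on the ratio $m/h$.

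It remains to obtain a layout for a graph of small treewidth. The following observation is standard, and we include its proof.

**Lemma 8** *A tree decomposition with bags of size at most $\kappa\ge1$ can be turned into a $2^\kappa$-layout in polynomial time.*

**Proof:** Root the decomposition, and let $X_t$ be the bag of node $t$. Let $V(t)$ be the set of vertices whose highest bag is at or below $t$. We build a tree on each nonempty $V(t)$, from the bottom up. First join the trees of the children of $t$, one at a time. Then add the vertices whose highest bag is at $t$, one at a time.

Let $x$ be an internal layout node created at $t$, and let $u\in V_x$ be adjacent to $v\notin V_x$. They share a bag at or below $t$. Suppose $v\notin X_t$. Then $v\in V(t')$ for a child $t'$ of $t$, and $u$ occurs at or below $t'$. So either $u\in V(t')$ or the highest bag of $u$ is at $t$. In both cases the construction gives $V(t')\subseteq V_x$, a contradiction.

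Hence every trace at $x$ is a subset of $X_t$. A leaf has at most two traces. $\square$

## 5 The Weighted Problem

Now let $G$ have $n$ vertices with positive rational weights $w$. Logarithms of state space sizes can first be replaced by rational approximations of small relative error. We omit from the running times a factor polynomial in the encoding length of the weights.

**Theorem 9** *Given $G$, a $q$-layout of $G$, and $0<\varepsilon\le1$, a junction tree whose heaviest clique has weight at most $(1+\varepsilon)\,\mathrm{wtw}(G)$ can be found in time $(qn)^{O(1/\varepsilon)}$.*

**Proof:** If $n<1/\varepsilon$, try all $n!\le n^{1/\varepsilon}$ elimination orders. Otherwise, put

$$\delta=\varepsilon/6,\qquad\theta=\delta w_{\max}/n,\qquad w'(v)=\lceil w(v)/\theta\rceil .$$

Let $m'$ be the weighted treewidth of $G$ under $w'$. Every vertex lies in some bag, so $m'\ge\lceil n/\delta\rceil$ and $\mathrm{wtw}(G)\ge w_{\max}$. Therefore

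$$\theta m'\le\mathrm{wtw}(G)+n\theta\le(1+\delta)\,\mathrm{wtw}(G).$$

Form $H$ by replacing each vertex $v$ by a clique of $w'(v)$ copies, and joining all copies of adjacent vertices. It has $\nu\le n(n/\delta+1)=O(n^3)$ vertices. Replacing vertices by their copies in an optimal decomposition shows that $H$ has a tree decomposition with bags of size at most $m'$.

In the layout, replace each leaf $v$ by any binary tree on its copies. The old nodes keep their number of traces, and the new nodes have at most two. So this is a $q$-layout of $H$.

Run Refine$(H,m,\lceil\delta m\rceil)$ for $m=\lceil n/\delta\rceil,\lceil n/\delta\rceil+1,\dots$ until it succeeds. Since $\delta m\ge1$, we have $\lceil\delta m\rceil\le2\delta m\le m$. By Theorem 6, success occurs for some $m\le m'\le\nu$, and the resulting bags have size at most $(1+4\delta)m'$. The total time is $(qn)^{O(1/\varepsilon)}$.

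Finally, put a vertex $v$ of $G$ in those bags that contain all its copies. These bags form an intersection of subtrees, which is a subtree. The copies of one vertex, or of two adjacent vertices, form a clique and hence lie in a common bag. We have obtained a tree decomposition of $G$. Under $w$, each of its bags has weight at most

$$\theta(1+4\delta)m'\le(1+4\delta)(1+\delta)\,\mathrm{wtw}(G)\le(1+\varepsilon)\,\mathrm{wtw}(G).\qquad\square$$

**Theorem 10** *Let $G$ be a graph with $n$ vertices, positive weights and treewidth $k-1$, and let $0<\varepsilon\le1$. A junction tree whose heaviest clique has weight at most $(1+\varepsilon)\,\mathrm{wtw}(G)$ can be found deterministically in time $(2^kn)^{O(1/\varepsilon)}$.*

**Proof:** The algorithm of [Ko21], run without the weights, finds a tree decomposition with bags of size at most $2k$ in time $2^{O(k)}n$. Lemma 8 turns it into a $4^k$-layout, and Theorem 9 applies. $\square$

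Theorem 9 also gives a polynomial time approximation scheme for weighted treewidth on every class of bounded rank-width, or equivalently of bounded clique-width (a parameter different from the cliquewidth of [BG96]). For such a class, the algorithm of [OS06] finds in polynomial time a layout whose cuts have adjacency matrices of bounded rank $\rho$ over $GF(2)$. Each such matrix has at most $2^\rho$ distinct rows, so $q\le2^{2^\rho}$.

## 6 Hardness of the Exact Problem

We now show that the error in Theorem 10 cannot be removed. The notation of this section is independent of the previous ones.

**Theorem 11** *Deciding whether $\mathrm{wtw}(G)\le M$ is NP-complete for graphs $G$ of treewidth at most three with positive integer weights written in unary.*

**Proof:** Membership in NP is clear. We reduce from INDEPENDENT SET. Let the given graph have vertices $1,\dots,t$ and edges $e_1,\dots,e_{r-1}$, and let $K$ be the required size. We may assume that $r\ge2$ and $1\le K\le t-4$, since the other instances are solvable in polynomial time. Put $e_r=\emptyset$.

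The graph $G$ will contain one path for each vertex $i$. A light decomposition must advance along $K$ of these paths together, and at position $j$ it has room for only one end of $e_j$.

*Construction.* Define

$$\Delta=2Ktr,\qquad P=\Delta+2r,\qquad \varphi=tP-K\Delta-2K-1,$$
$$D=(t+1)\varphi+2K+1=t(\varphi+P)-K\Delta,\qquad Y=(r+2)D,\qquad M=5Y+D.$$

Then $\varphi\ge4\Delta$, $\ P\le2\Delta$, $\ \Delta>2K+1$ and $M<6Y$. Let $d_j=2Kj$ for $0\le j<r$, and let $d_r=\Delta$. Let $\ell_i(0)=0$, and for $1\le j\le r$ let $\ell_i(j)=2j+|\{i\}\cap e_j|$. Both $d_j$ and $\ell_i(j)$ increase strictly with $j$.

The *heavy* vertices of $G$ are $a$ and $z$, of weight $3Y$, and $b,c,y_1,y_2$ and $g_{ij}$ $(1\le i\le t,\ 1\le j\le r)$, of weight $Y$. Join $y_1$ to $a,b,z$, join $y_2$ to $a,c,z$, and join $z$ to $b,c$. Write $g_{i0}=a$ and $g_{i,r+1}=b$. The remaining vertices are *light*, and each has two neighbors:

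| Vertex | Neighbors | Weight |
|---|---|---|
| $s$ | $a,\ z$ | $D-t\varphi$ |
| *link* $x_{ij}$, $\ 0\le j\le r$ | $g_{ij},\ g_{i,j+1}$ | $\varphi-d_j$ |
| *connector* $p_{ij}$, $\ 1\le j\le r$ | $g_{ij},\ c$ | $\ell_i(j)-\ell_i(j-1)+d_j-d_{j-1}$ |

All weights are positive and polynomially bounded. *Row $i$* consists of the links and connectors with first index $i$. Its connectors have total weight $P$. The set

$$C_i(j)=\{x_{ij},p_{i1},\dots,p_{ij}\}$$

has weight $\varphi+\ell_i(j)$.

Eliminate the light vertices first, then $g_{i1},\dots,g_{ir}$ in this order for each $i$, and then $y_1,y_2$. Each vertex has at most three neighbors when it is eliminated, and only $a,b,c,z$ remain. So $G$ has treewidth at most three.

*From an independent set to a decomposition.* Let $I$ be independent with $|I|=K$. Put $Z=\{z,y_1,y_2\}$, and initially let $C=\{x_{10},\dots,x_{t0}\}$. Begin a path of bags with $\{a,y_1,y_2,s\}\cup C$ and $Z\cup\{s\}\cup C$. Both have weight $M$.

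For $j=1,\dots,r$, and within each $j$ for every $i\in I$, do the following. Append the bag $Z\cup C\cup\{x_{ij},p_{ij}\}$ to the path, and attach to it the leaf bag $N[g_{ij}]$. Then add $x_{ij},p_{ij}$ to $C$ and remove $x_{i,j-1}$. The light vertices in the appended bag are the new set $C$ and $x_{i,j-1}$. Since $|I\cap e_j|\le1$, they weigh at most

$$t\varphi+(2Kj+1)+\varphi-d_{j-1}=D.$$

Let $C^*$ be the final set $C$ together with all connectors. Its weight is $t(\varphi+P)-K\Delta=D$. Append $Z\cup C^*$, and attach to it the two bags $\{c,z,y_2\}\cup C^*$ and $\{b,z,y_1\}\cup C^*$. These three bags have weight $M$.

For each $i\notin I$, attach to $\{b,z,y_1\}\cup C^*$ a bag consisting of $b$ and row $i$. Attach the leaves $N[g_{i1}],\dots,N[g_{ir}]$ to that bag. These row bags, and all bags $N[g_{ij}]$, weigh at most $Y+(r+1)\varphi+P\le2Y$. The result is a tree decomposition of $G$, so $\mathrm{wtw}(G)\le M$.

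*From a decomposition to an independent set.* Take a tree decomposition with tree $T$ and bags of weight at most $M$. Let $T(u)$ be the subtree of nodes whose bags contain $u$. We proceed in four steps.

Step 1: a bag that separates $a$, $b$ and $c$. Since $M<6Y$, the subtrees $T(a)$ and $T(z)$ are disjoint. Let $\tau_0$ be the node of $T(z)$ nearest to $T(a)$. Its bag contains $y_1,y_2,s$, because these are common neighbors of $a$ and $z$. Thus $\tau_0$ lies in the subtree

$$T_0=T(z)\cap T(y_1)\cap T(y_2).$$

A bag of $T_0$ contains no heavy vertex besides $z,y_1,y_2$, and its light vertices weigh at most $D$.

For $u\in\{a,b,c\}$, let $\pi(u)$ be the node of $T_0$ nearest to $T(u)$. Then $\pi(a)=\tau_0$. Let $\tau\in T_0$ be the node common to the three paths between $\pi(a),\pi(b),\pi(c)$. We claim that $T(a),T(b),T(c)$ lie in different components of $T-\tau$.

Suppose that two of them, $T(u)$ and $T(u')$, lie in one component, and let $\tau'$ be the neighbor of $\tau$ in it. Each of $z,y_1,y_2$ is adjacent to $u$ or to $u'$, and therefore lies in the bag of $\tau'$. So $\tau'\in T_0$, and both $\pi(u)$ and $\pi(u')$ lie in that component. The path between them then avoids $\tau$, a contradiction. Hence the bag $X$ of $\tau$ separates $a,b,c$ from one another.

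Step 2: the choice of $I$. The bag $X$ separates $a$ from $b$, so it contains a link of every row. If $x_{ij}$ is its only link in row $i$, then each of $g_{i1},\dots,g_{ir}$ is connected to $a$ or to $b$ in $G-X$. All connectors of the row then lie in $X$, and the row contributes weight $\varphi+P-d_j$. A row with two or more links in $X$ contributes at least $2\varphi-2\Delta\ge\varphi+P$.

Suppose that fewer than $K$ rows have $x_{ir}$ as their only link in $X$. Then the light vertices of $X$ weigh at least

$$t(\varphi+P)-(K-1)\Delta-t\,d_{r-1}>t(\varphi+P)-K\Delta=D,$$

which is impossible. So we can choose a set $I$ of exactly $K$ such rows. Also, every row contributes more than $\varphi$. Hence $s\notin X$, and $\tau\ne\tau_0$.

Step 3: positions. Let $\tau_0,\tau_1,\dots,\tau_L=\tau$ be the path in $T_0$ between these nodes. Let $u$ be a heavy vertex other than $z,y_1,y_2$. For $1\le\lambda\le L$, the subtree $T(u)$ lies entirely on one side of the edge $\tau_{\lambda-1}\tau_\lambda$. Call $u$ *passed at time $\lambda$* if this is the side of $\tau_{\lambda-1}$. A passed vertex stays passed. The vertex $a$ is always passed, and by Step 1 the vertices $b$ and $c$ never are.

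A link or connector with exactly one passed neighbor at time $\lambda$ lies in the bags of both $\tau_{\lambda-1}$ and $\tau_\lambda$. Every row has an odd number of such links. If $x_{ij}$ is the only one in row $i$, then both bags contain $C_i(j)$, whose weight is at least $\varphi$. Three such links weigh at least $3\varphi-3\Delta>2\varphi+2K+1$, and together with the other rows this would exceed $D$.

So at time $\lambda$ each row $i$ has exactly one such link $x_{ij}$. Write $j_i(\lambda)$ for its position $j$. Positions do not decrease with time. The bag of $\tau_0$ contains $s$, which leaves weight $t\varphi$ for the rows, so $j_i(1)=0$ for every $i$. For $i\in I$, the vertices $g_{i1},\dots,g_{ir}$ are connected to $a$ in $G-X$, so $j_i(L)=r$.

Step 4: independence. Fix $1\le j<r$. Let $\lambda$ be the first time at which $j_i(\lambda)\ge j$ for all $i\in I$. Then $\lambda\ge2$, and some $i'\in I$ has position $j'<j$ at time $\lambda-1$. The bag of $\tau_{\lambda-1}$ contains all the sets $C_i(j_i(\lambda))$, $1\le i\le t$. It also contains $x_{i'j'}$, which belongs to none of them. Therefore

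$$D\ \ge\ t\varphi+\sum_{i\in I}\ell_i(j)+\varphi-d_{j-1}\ =\ (t+1)\varphi+2K+|I\cap e_j| .$$

It follows that $|I\cap e_j|\le1$. This holds for every edge, so $I$ is an independent set of size $K$. $\square$

The theorem also holds for moral graphs of Bayesian networks, where the input consists of the network structure and the state space sizes in binary. Give each vertex $v$ of $G$ a state space of size $2^{w(v)}$, and replace each edge by a new binary variable whose parents are its two ends. The moral graph is $G$ with some added simplicial vertices of degree two. The new triangles weigh at most $4Y+1\le M$, so neither the answer nor the bound on the treewidth changes.

## 7 Discussion

Assume that P $\ne$ NP. Theorems 10 and 11 show that a constant factor is attainable for weighted junction trees in time $O(c^kn^a)$ if and only if it exceeds 1. In particular, the exact $O(2^kn)$ algorithm asked for in [BG96] does not exist when $k$ is the unweighted parameter, and neither does an exact algorithm running in time $f(k)n^{g(k)}$ for any functions $f$ and $g$. Our reduction does not exclude exact algorithms whose time is exponential in $\mathrm{wtw}(G)$.

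Neither parameter in Theorem 10 can be given a polynomial dependence. For $k$ this follows from [Bo26]. For $1/\varepsilon$ it follows from Theorem 11: an algorithm running in time $f(k)(n/\varepsilon)^{O(1)}$ would decide the instances of Section 6 in polynomial time, by taking $\varepsilon=1/(M+1)$.

The exponent of $n$ in our bound does depend on $\varepsilon$. For unit weights, the algorithm of [KL23] therefore has the better bound when $k$ is very small, while ours stays polynomial up to $k=O(\log n)$. We have not determined whether the weighted problem admits time $c(\varepsilon)^kn^{a}$ with an absolute constant $a$. We also leave open the exact problem for treewidth two.
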